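\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\DCF}{DCF}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\z}{\bar z}
\newcommand{\jj}{\bar\jmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The minimal types of the differential equation of the $j$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

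\begin{abstract}
Let $\cK$ be a differentially closed field of characteristic $0$ with constants $C$, and let $\K$ be its reduct to the field operations and the two-variable differential equation of the $j$-function.

We first show that the derivation induces no new structure on the sets of finite Morley rank of $\K$. In particular every strongly minimal set of $\K$ stays strongly minimal in $\cK$. The theorem of Freitag and Scanlon on the equation of $j$ is the case of one particular set.

We then classify the minimal types of $\K$, imaginary ones included, up to non-orthogonality. Besides the constants, they correspond to an explicit class of algebraic varieties taken modulo M\"obius and Hecke transformations. We determine which of them are strongly minimal and which are $\aleph_0$-categorical. Exactly two families of trivial strongly minimal sets fail to be $\aleph_0$-categorical, and the second consists of equations with infinitely many algebraic solutions. It also follows that Lascar rank and Morley rank differ in $\K$.
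\end{abstract}

\maketitle

\section{Introduction}

We work in a large saturated differentially closed field $\cK=(K;+,\cdot,D)$ of characteristic $0$, whose constants are denoted by $C$. Let $E(x,y)$ be the set of non-constant solutions of the differential equation satisfied by $y=j(x)$. The \emph{$j$-reduct} of $\cK$ is $\K:=(K;+,\cdot,E_j)$, where $E_j:=E\cup C^2$. Both $E$ and $C$ are definable in $\K$.

Freitag and Scanlon \cite{FS} proved that for non-constant $s$ the fibre
\[ J_s:=\{y:E(s,y)\} \]
is strongly minimal and geometrically trivial in $\cK$, but not $\aleph_0$-categorical. Casale, Freitag and Nagloo \cite{CFN} treated the corresponding equations for genus zero Fuchsian groups. Aslanyan \cite{A21} deduced strong minimality and triviality of $J_s$, and of some other sections of $E$ by curves, from the Ax-Schanuel theorem of Pila and Tsimerman \cite{PT}. He also took up Zilber's problem of classifying the strongly minimal sets of $\K$, and showed that each strongly minimal subset of $\K$ is trivial or non-orthogonal to $C$.

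That dichotomy does not say what the trivial sets are. Nor does it say whether they are $\aleph_0$-categorical, or whether they remain strongly minimal when the derivation is restored. We answer all three questions. The answer to the last one is a special case of the following.

\begin{theorem}\label{thm:induced}
Let $X\subseteq K^m$ be definable in $\K$ and of finite Morley rank in $\K$. Then every subset of $X$ definable in $\cK$ is definable in $\K$.
\end{theorem}

The theorem applies to the Cartesian powers of $X$ too, so $\K$ and $\cK$ induce the same structure on $X$.

To state the classification, write $(\bar x,\bar y)$ for the coordinates on $K^{2n}$, and for $I\subseteq\{1,\ldots,n\}$ let $\pr_I$ be the projection to the coordinates $(x_i,y_i)_{i\in I}$.

\begin{definition}\label{def:simple}
An irreducible variety $V\subseteq K^{2n}$, $n\geq1$, is \emph{simple} if
\begin{itemize}
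\item $\dim V=n$, and $\dim\pr_IV>|I|$ whenever $0<|I|<n$,
\item no $y_i$ takes a single value on $V$, and no modular relation between two of the $y_i$ holds on $V$,
\item $V$ is not defined over $C$.
\end{itemize}
\end{definition}

In Section \ref{sec:minimal} we attach to each simple $V$ a type $p_V$, namely the type of $\bar y$ for a generic solution of the system
\[ (\bar x,\bar y)\in V,\qquad E(x_1,y_1),\ \ldots,\ E(x_n,y_n). \]
Two simple varieties are called \emph{equivalent} if they differ by a permutation of the indices, constant M\"obius transformations of the $x_i$ and Hecke correspondences on the $y_i$ (Definition \ref{def:equiv}).

\begin{theorem}\label{thm:types}
Each $p_V$ is minimal, geometrically trivial and orthogonal to $C$, both in $\K$ and in $\cK$. Two such types are non-orthogonal if and only if their varieties are equivalent. Every minimal type of $\K^{\mathrm{eq}}$ is non-orthogonal to $C$ or to some $p_V$.
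\end{theorem}

We say that $V$ \emph{has a M\"obius relation} if $x_k=gx_i$ holds on $V$ for some $i\neq k$ and $g\in\PGL_2(C)$.

\begin{theorem}\label{thm:sm}
Up to non-orthogonality, the strongly minimal sets interpretable in $\K$ are $C$ and the following.
\begin{enumerate}
\item[(a)] The fibres $J_s$ with $s\notin C$.
\item[(b)] The sets
\[ Y_W:=\{(y_1,y_2)\in W:\exists x\,(E(x,y_1)\wedge E(x,y_2))\}, \]
where $W$ is an irreducible plane curve which is not defined over $C$ and is not a horizontal or vertical line.
\item[(c)] A set $X_V$ with generic type $p_V$, for each simple $V$ which has no M\"obius relation and is not of the form $\{s\}\times K$.
\end{enumerate}
The sets in \emph{(c)} are $\aleph_0$-categorical, and those in \emph{(a)} and \emph{(b)} are not. The types $p_V$ not represented in this list have Morley rank greater than $1$.
\end{theorem}

Several ideas in the proofs are borrowed. Simple varieties are the analogues of Hrushovski's simply algebraic extensions \cite{H}, and of the perfectly rotund varieties which arise from Zilber's pseudo-exponentiation \cite{Z,BK}. Applying a transcendence theorem to many independent copies of a solution, in order to pass to an arbitrary base field, is the method of \cite{FS}. Relative forms of Ax-Schanuel such as Lemma \ref{lem:relAS} are familiar; compare \cite{Kir,BCFN}. Constructing a derivation by linear algebra in a module of differentials is the method of \cite{AEK}. The first example separating Lascar rank from Morley rank in $\DCF_0$ is due to Hrushovski and Scanlon \cite{HS}.

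Our main observation is that when the Ax-Schanuel inequality without derivatives is an equality, the derivatives are forced to be generic. The derivation can then be recovered from field-theoretic data. Apart from Ax-Schanuel, the only substantial input is the homogeneity of $\K$ stated as Theorem \ref{thm:homog}.

The results are purely differential algebraic. They fall short of the central conjectures about the complex functions themselves. Existential Closedness for $j$ has recently been proved \cite{A26}, but we prove nothing about its version with derivatives, or about Zilber's quasiminimality conjecture.

Section \ref{sec:background} collects what we need about $j$. Theorem \ref{thm:induced} is proved in Section \ref{sec:induced}, and Theorems \ref{thm:types} and \ref{thm:sm} in Section \ref{sec:minimal}, which ends with some examples.

\subsection*{Notation and conventions}
\begin{itemize}
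\item Definable means definable with parameters.
\item $M$ and $M'$ always denote small differentially closed subfields of $K$. They are elementary substructures of both $\cK$ and $\K$.
\item $L^{\alg}$ is the algebraic closure of a field $L$, while $\acl$ is model-theoretic algebraic closure, taken in $\K^{\mathrm{eq}}$. Transcendence degree is denoted by $\td$.
\item For a tuple $\bar a$ and a set of indices $I$ we write $\bar a_I$ for $(a_i)_{i\in I}$, and $I^c$ for the complement of $I$.
\item A \emph{minimal} type is a stationary type of Lascar rank $U=1$. We identify it with its non-forking extensions. For stability theory see \cite{Pil}.
\item A strongly minimal set $X$ is \emph{$\aleph_0$-categorical} if only finitely many of its points are algebraic over any given finite set. This is invariant under non-orthogonality, since non-orthogonal sets have cofinite subsets in definable finite-to-finite correspondence.
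\end{itemize}

\section{Background on the $j$-function}\label{sec:background}

For non-constant $y\in K$ put
\[ Sy:=\frac{D^3y}{Dy}-\frac32\left(\frac{D^2y}{Dy}\right)^2,\qquad
\chi(y):=Sy+\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}(Dy)^2. \]
Then $E(x,y)$ says that $x,y\notin C$ and $Sx=\chi(y)$. When $E(z,j)$ holds we write
\[ j':=Dj/Dz,\qquad j'':=Dj'/Dz. \]
By the chain rule for the Schwarzian derivative, the equation is equivalent to $Dj''=h(j,j',j'')Dz$. Here $h$ is a fixed rational function over $\Q$ whose denominator divides a power of $j(j-1728)j'$. We write $(\z,\jj)\in E^n$ if $E(z_i,j_i)$ holds for $i=1,\ldots,n$.

Let $\Phi_N$, $N\geq1$, be the modular polynomials. Two elements are \emph{Hecke equivalent} if they satisfy one of the equations $\Phi_N=0$, and \emph{modularly independent} otherwise. The following facts are standard (see \cite{FS,A22}).
\begin{itemize}
\item For $y\notin C$ the set $\{x:E(x,y)\}$ is a single $\PGL_2(C)$-orbit.
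\item If $E(x,y)$ holds and $\tilde y$ is Hecke equivalent to $y$, then $E(x,\tilde y)$ holds.
\end{itemize}
Thus, for $(z,j)\in E$, the field $C(z,j)^{\alg}$ depends only on the Hecke class of $j$. Since $M$ is differentially closed, we also get
\begin{equation}\label{eq:old}
E(z,j)\text{ and }j\in M\quad\Longrightarrow\quad z\in M(C).
\end{equation}

\begin{theorem}[Ax-Schanuel, {\cite[Theorem 1.3]{PT}}]\label{thm:AS}
If $n\geq 1$, $(\z,\jj)\in E^n$ and the $j_i$ are pairwise modularly independent, then
\[ \td(\z,\jj,\jj',\jj''/C)\geq3n+1. \]
In particular $\td(\z,\jj/C)\geq n+1$.
\end{theorem}

Now let $\cK_0$ be a countable saturated differentially closed field with constants $C_0$ and $j$-reduct $\K_0$. Consider the algebraically closed subfields $B$ of $\cK_0$ which contain $C_0$ and have finite transcendence degree over it. Let $\sigma(B)$ be the number of Hecke classes of elements $j$ with $(z,j)\in E\cap B^2$ for some $z$, and let
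\[ \delta(B):=\td(B/C_0)-\sigma(B). \]
By Theorem \ref{thm:AS}, $\delta(B)\geq0$. Call $B$ \emph{strong} if $\delta(B')\geq\delta(B)$ for all $B'\supseteq B$. For a finite tuple $\bar a$ let $d(\bar a)$ be the least value of $\delta(B)$ with $\bar a\subseteq B$.

\begin{theorem}[{\cite[\S4.2]{A21}}, based on \cite{A22,AEK}]\label{thm:homog}
Every isomorphism between strong subfields, regarded as substructures of $\K_0$, extends to an automorphism of $\K_0$.
\end{theorem}

\section{Ax-Schanuel and the structure induced by the derivation}\label{sec:induced}

\subsection{Setup}

\begin{definition}
A point $(\z,\jj)\in E^n$ is \emph{new} over $M$ if the $j_i$ lie outside $M$ and are pairwise modularly independent. It is \emph{tight} over $M$ if moreover $\td(\z,\jj/M(C))=n$. We allow $n=0$. A finite tuple is \emph{$j$-algebraic} over $M$ if it is contained in $M(C,\z,\jj)^{\alg}$ for some tight $(\z,\jj)$.
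\end{definition}

These notions are preserved by the automorphisms of $\K$ fixing $M$.

\begin{lemma}\label{lem:relAS}
If $(\z,\jj)\in E^n$ is new over $M$ then
\[ \td(\z,\jj,\jj',\jj''/M(C))\geq3n. \]
Hence $\td(\z,\jj/M(C))\geq n$. If $(\z,\jj)$ is tight, the $2n$ elements $\jj',\jj''$ are algebraically independent over $M(C,\z,\jj)$.
\end{lemma}

\begin{proof}
Let $\bar w:=(\z,\jj,\jj',\jj'')$ and $e:=\td(\bar w/M(C))$. Choose finite $\bar m\subseteq M$ and $\bar c\subseteq C$ with $\td(\bar w/\Q(\bar m,\bar c))=e$. Let $(\bar w^k,\bar c^k)$, $k=1,\ldots,r$, be independent realisations of $\tp_{\cK}(\bar w,\bar c/M)$. Two $j$-coordinates from different copies are algebraically independent over $M$, hence modularly independent. So Theorem \ref{thm:AS} gives
\[ 3nr\leq\td(\bar w^1,\ldots,\bar w^r/C)\leq|\bar m|+re. \]
As $r$ is arbitrary, $e\geq3n$.
\end{proof}

\begin{lemma}\label{lem:tight}
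\begin{enumerate}
\item[(i)] A tuple whose coordinates are $j$-algebraic over $M$ is $j$-algebraic over $M$. In particular the $j$-algebraic elements form a field.
\item[(ii)] Let $(\z,\jj)$ be tight over $M$, let $M'\supseteq M$, and let $I:=\{i:j_i\in M'\}$. Then $(\z_{I^c},\jj_{I^c})$ is tight over $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a new point, $\td(\z,\jj/M(C))$ depends only on the set $H$ of Hecke classes of the $j_i$. Denote it by $\tau(H)$. The function $\tau$ is submodular, and $\tau(H)\geq|H|$ by Lemma \ref{lem:relAS}. If $H_1$ and $H_2$ come from tight points then
\[ \tau(H_1\cup H_2)\leq|H_1|+|H_2|-\tau(H_1\cap H_2)\leq|H_1\cup H_2|, \]
so their union comes from a tight point as well.

(ii) By \eqref{eq:old}, $M'(C)$ contains $(\z_I,\jj_I)$, which has transcendence degree at least $|I|$ over $M(C)$. So $\td(\z,\jj/M'(C))\leq|I^c|$, and Lemma \ref{lem:relAS} gives equality.
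\end{proof}

\subsection{Recovering the derivation}

We use Rado's theorem \cite{R} in the following form. Let $A_1,\ldots,A_n$ be finite subsets of a vector space such that any $k$ of them span a subspace of dimension at least $k$. Then there are linearly independent vectors $a_1\in A_1,\ldots,a_n\in A_n$.

\begin{lemma}\label{lem:derivation}
Let $(L,D)$ be a differential field and let $F_0$ be an algebraic extension of a field $L(\z,\jj)$, with $|\z|=|\jj|=n$. Assume that $\td(\z,\jj/L)=n$ and that $\td(\z_I,\jj_I/L)\geq|I|$ for all $I$. Let $u_1,\ldots,u_n$ be algebraically independent over $F_0$ in some extension $F_1$. Then there is a unique derivation $D_1:F_0\to F_1$ extending $D$ with $D_1j_i=u_iD_1z_i$ for all $i$. Its values lie in $F_0(\bar u)$.
\end{lemma}

\begin{proof}
The space of differentials $\Omega:=\Omega_{F_0/L}$ has dimension $n$, and the $dz_i,dj_i$ with $i\in I$ span a subspace of dimension $\td(\z_I,\jj_I/L)$. By Rado's theorem $\Omega$ has a basis containing one member of each pair $\{dz_i,dj_i\}$. Put $\theta_i:=dj_i-u_i\,dz_i$. The determinant of $\theta_1,\ldots,\theta_n$ in that basis is a polynomial in $\bar u$ over $F_0$, one of whose coefficients is $\pm1$. So the $\theta_i$ form a basis of $F_0(\bar u)\otimes\Omega$.

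Fix a derivation $D_0:F_0\to F_0$ extending $D$. The extensions of $D$ with values in $F_1$ are the maps $D_0+\lambda\circ d$ with $\lambda:\Omega\to F_1$ linear. Our conditions read $\lambda(\theta_i)=u_iD_0z_i-D_0j_i$. They determine a unique $\lambda$, and it takes values in $F_0(\bar u)$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $(\z,\jj)\in E^n$ be tight over $M$, let $\bar c\subseteq C$ be finite with $\td(\z,\jj/M(\bar c))=n$, and let $\bar b\subseteq M(\bar c,\z,\jj)^{\alg}$. Put
\[ F_0:=M(\bar b,\bar c,\z,\jj),\qquad F:=F_0(\jj',\jj''). \]
Then $F$ is a differential subfield of $K$. Moreover, let $\pi:F_0\to K$ be a field embedding over $M$ with $\pi(\bar c)\subseteq C$ and $\pi(\z,\jj)\in E^n$. Then $\pi$ extends to a differential embedding of $F$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:relAS}, the hypotheses of Lemma \ref{lem:derivation} hold with $L=M(\bar c)$, $F_1=K$ and $\bar u=\jj'$. Hence $D$ maps $F_0$ into $F$. Since
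\begin{equation}\label{eq:prolong}
Dj_i'=j_i''Dz_i,\qquad Dj_i''=h(j_i,j_i',j_i'')Dz_i,
\end{equation}
$F$ is closed under $D$.

The point $\pi(\z,\jj)$ is new over $M$ and has transcendence degree at most $n$ over $M(C)$, so it is tight. By Lemma \ref{lem:relAS}, the first and second derivatives are algebraically independent over $F_0$ on one side and over $\pi(F_0)$ on the other. We may therefore extend $\pi$ to $F$ by $j_i'\mapsto\pi(j_i)'$ and $j_i''\mapsto\pi(j_i)''$. The field $\pi(F)$ is closed under $D$ by the first paragraph. The derivations $D$ and $\pi^{-1}D\pi$ of $F$ agree on $M(\bar c)$. They then agree on $F_0$ by the uniqueness in Lemma \ref{lem:derivation}, and on $F$ by \eqref{eq:prolong}.
\end{proof}

\begin{corollary}\label{cor:types}
If $\bar b$ is $j$-algebraic over $M$, then every realisation of $\tp_{\K}(\bar b/M)$ realises $\tp_{\cK}(\bar b/M)$.
\end{corollary}

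\begin{proof}
Choose $\bar c,\z,\jj$ as in Proposition \ref{prop:key}, and apply the proposition to the restriction of an automorphism of $\K$ over $M$.
\end{proof}

\subsection{Sets of finite Morley rank}

\begin{proposition}\label{prop:rank}
An element $b\in K$ is $j$-algebraic over $M$ if and only if $\tp_{\K}(b/M)$ has finite Morley rank. All other elements realise a single type over $M$ in $\K$, and its Lascar rank is $\omega$.
\end{proposition}

\begin{proof}
Let $b$ be $j$-algebraic. By Proposition \ref{prop:key} it satisfies a non-trivial differential equation over $M$. By Corollary \ref{cor:types} and compactness, that equation is implied by a formula in $\tp_{\K}(b/M)$. This formula has finite Morley rank in $\cK$, and so in $\K$.

Next let $\bar a\subseteq M$ be finite, let $b\in K$, and let $\cK_0$ be a countable saturated elementary substructure of $\cK$ containing them. We claim that if $d(\bar a,b)=d(\bar a)$ then $b$ is $j$-algebraic over $M$. Take $B$ containing $\bar a,b$ with $\delta(B)=d(\bar a)$, and let $(\z,\jj)\in E^n\cap B^{2n}$ represent the $n=\sigma(B)$ Hecke classes. Put $I:=\{i:j_i\in M\}$ and $A:=C_0(\bar a,\z_I,\jj_I)^{\alg}$. From
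\[ \td(B/C_0)-n=\delta(B)\leq\delta(A)\leq\td(A/C_0)-|I| \]
we get $\td(B/A)\leq|I^c|$. By \eqref{eq:old}, $A\subseteq M(C)^{\alg}$, so
\[ \td(b,\z_{I^c},\jj_{I^c}/M(C))\leq|I^c|. \]
The claim now follows from Lemma \ref{lem:relAS}.

Suppose that neither $b_1$ nor $b_2$ is $j$-algebraic over $M$. Given a finite $\bar a\subseteq M$, choose $\cK_0$ containing $\bar a,b_1,b_2$, and choose $A\supseteq\bar a$ with $\delta(A)=d(\bar a)$. Let $B_i:=A(b_i)^{\alg}$. By the claim, every $B\supseteq B_i$ has $\delta(B)\geq\delta(A)+1$. It follows that $b_i\notin A$, that $\sigma(B_i)=\sigma(A)$, and that $B_i$ is strong. In particular $E\cap B_i^2\subseteq A^2$. So a field isomorphism $B_1\to B_2$ over $A$ sending $b_1$ to $b_2$ preserves $E_j$. By Theorem \ref{thm:homog}, $b_1$ and $b_2$ have the same type over $\bar a$ in $\K$. Thus the elements which are not $j$-algebraic realise a single type $p$ over $M$. Such elements exist, since any differentially transcendental element is one.

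If $b$ realises $p$ and $X$ is a set in $p$, then $K=X\cup(X-b)$ by Lemma \ref{lem:tight}(i). As $K$ contains definable copies of $C^r$ for all $r$, its Morley and Lascar ranks are infinite. So $p$ is the unique $1$-type of infinite Morley rank. It is therefore the generic type of the additive group, and $U(p)\geq\omega$. Its forking extensions have finite rank, so $U(p)=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
Let $Y\subseteq X$ be definable in $\cK$, and choose $M$ over which $X$ and $Y$ are defined in $\K$ and $\cK$ respectively. By Proposition \ref{prop:rank} and Lemma \ref{lem:tight}(i), every point of $X$ is $j$-algebraic over $M$. By Corollary \ref{cor:types}, membership in $Y$ depends only on the type over $M$ in $\K$. By compactness, $Y$ is definable in $\K$ over $M$.
\end{proof}

\section{Minimal types and strongly minimal sets}\label{sec:minimal}

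\subsection{The type of a simple variety}

Let $V\subseteq K^{2n}$ be a simple variety defined over $M$. By Lemma \ref{lem:relAS}, any point of $V\cap E^n$ which is new over $M$ is tight and is generic in $V$ over $M(C)$. We will repeatedly use that a generic point $(\z,\jj)$ of $V$ over $M$ satisfies
\begin{equation}\label{eq:simple}
\td(\z,\jj/M(\z_I,\jj_I))=n-\dim\pr_IV<|I^c|\qquad\text{for }0<|I|<n.
\end{equation}

\begin{proposition}\label{prop:pV}
The set $V\cap E^n$ contains points which are new over $M$, and they all have the same type over $M$ in $\cK$. If $(\z,\jj)$ is such a point and $M'\supseteq M$, then either $\jj\subseteq M'$ or $(\z,\jj)$ is new over $M'$.
\end{proposition}

\begin{proof}
Let $M(\z,\jj)$ be the function field of $V$, and adjoin $2n$ indeterminates $\jj',\jj''$. Lemma \ref{lem:derivation} with $\bar u=\jj'$, together with the formulas \eqref{eq:prolong}, makes the result a differential field extension of $M$. Embed it in $\cK$ over $M$.

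Let $I:=\{i:Dz_i=0\}$. Then $(\z_I,\jj_I)\subseteq C$, and $(\z_{I^c},\jj_{I^c})$ is a new point of $E^{|I^c|}$. If $|I|=n$ then $V$ has a constant generic point over $M$. As $M$ and $C$ are linearly disjoint over $M\cap C$, the variety $V$ would be defined over $C$. If $0<|I|<n$ then \eqref{eq:simple} contradicts Lemma \ref{lem:relAS}. So $I=\emptyset$, which proves existence.

Uniqueness of the type is Proposition \ref{prop:key} with $\bar b$ and $\bar c$ empty.

For the last assertion let $I:=\{i:j_i\in M'\}$. By \eqref{eq:old} we have $(\z_I,\jj_I)\subseteq M'(C)$. If $0<|I|<n$ then \eqref{eq:simple} contradicts Lemma \ref{lem:relAS} over $M'$.
\end{proof}

\begin{definition}
We let $p_V$ be the type of $\jj$ over $M$, where $(\z,\jj)\in V\cap E^n$ is new over $M$.
\end{definition}

By Corollary \ref{cor:types}, it makes no difference whether this type is taken in $\K$ or in $\cK$. By Proposition \ref{prop:pV} it has exactly one non-algebraic extension to each $M'$, namely $p_V$ computed over $M'$. So it is minimal in both structures. Since $(\z,\jj)$ is generic in $V$ over $M(C)$ and no $y_i$ takes a single value on $V$, we have
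\begin{equation}\label{eq:notC}
j_i\notin M(C)^{\alg}\quad\text{for all }i.
\end{equation}
This holds for every $M$ over which $V$ is defined, so $p_V$ is orthogonal to $C$.

\begin{definition}\label{def:equiv}
Simple varieties $V,V'\subseteq K^{2n}$ are \emph{equivalent} if there are a permutation $\rho$ and $g_1,\ldots,g_n\in\PGL_2(C)$ with the following property. If $(\bar x,\bar y)$ is generic in $V$ over a field of definition of $V$, $V'$ and the $g_i$, then $V'$ contains a point $(\bar u,\bar v)$ with $u_i=g_ix_{\rho(i)}$ and with $v_i$ Hecke equivalent to $y_{\rho(i)}$ for all $i$.
\end{definition}

\subsection{Proof of Theorem \ref{thm:types}}

We have already seen that $p_V$ is minimal and orthogonal to $C$.

\subsubsection*{Non-orthogonality}
Let $V\subseteq K^{2n}$ and $V'\subseteq K^{2m}$ be simple and defined over $M$. Let $(\z,\jj)\in V\cap E^n$ and $(\bar u,\bar v)\in V'\cap E^m$ be new over $M$. Let $I$ be the set of those $i$ for which $v_i$ is Hecke equivalent to a coordinate of $\jj$.

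The point formed by $(\z,\jj)$ and $(\bar u_{I^c},\bar v_{I^c})$ is new, and $(\bar u_I,\bar v_I)$ is algebraic over $C(\z,\jj)$. If $0<|I|<m$, then by \eqref{eq:simple} that new point has transcendence degree less than $n+|I^c|$ over $M(C)$, which is impossible. The same holds with the two points interchanged. So there are only two cases.
\begin{enumerate}
\item[(1)] The coordinates of $\jj$ and $\bar v$ are pairwise modularly independent.
\item[(2)] $m=n$, and $\jj$ and $\bar v$ represent the same Hecke classes.
\end{enumerate}
In case (2) the tuples $\jj$ and $\bar v$ are interalgebraic, and $V$ and $V'$ are equivalent by the functional equations of $E$.

In case (1) consider the differential fields $M(\z,\jj,\jj',\jj'')$ and $M(\bar u,\bar v,\bar v',\bar v'')$. Their transcendence degrees over $M$ are $3n$ and $3m$. By Lemma \ref{lem:relAS} they are algebraically independent over $M(C)$. By \eqref{eq:notC}, $\bar v$ is not algebraic over $M$ and $\jj$ in $\cK$, let alone in $\K$.

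Non-orthogonal minimal types have interalgebraic realisations over some $M$. So if $p_V$ and $p_{V'}$ are non-orthogonal, then $V$ and $V'$ are equivalent. Conversely, suppose that they are equivalent, and take $M$ large enough to contain all the data. Applying Definition \ref{def:equiv} to a new point $(\z,\jj)$ of $V\cap E^n$ gives a new point $(\bar u,\bar v)$ of $V'\cap E^n$, with $\bar v$ and $\jj$ interalgebraic.

\subsubsection*{Triviality}
Let $\jj^1,\ldots,\jj^r$ be pairwise independent realisations of $p_V$ over $M$, and complete them to new points $(\z^k,\jj^k)\in V\cap E^n$. Each pair falls under case (1), so together they form a new point of $E^{nr}$. By Lemma \ref{lem:relAS} the $r$ differential fields they generate over $M$ are algebraically independent over $M(C)$. By \eqref{eq:notC}, no $\jj^k$ is algebraic over $M$ and the others, in either structure. Hence $p_V$ is trivial.

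\subsubsection*{Completeness of the list}
Let $q$ be a minimal type of $\K^{\mathrm{eq}}$ over $M$ which is orthogonal to $C$, and let $e$ realise it. Then $e\notin\acl(M\cup C)$.

We will enlarge $M$ as follows. Suppose that $\bar a\subseteq K$ is finite and $e\notin\acl(M\bar a)$. Choose any $M'\supseteq M\bar a$. After applying an automorphism of $\K$ over $M\bar a$ to $e$ and to the other elements under consideration, we have $e\notin\acl(M')$. So $e$ realises $q$ over $M'$. We call this \emph{absorbing} $\bar a$.

There are $a_1,\ldots,a_r\in K$ with $e\in\acl(Ma_1\ldots a_r)$. Take $r$ least and absorb $a_1,\ldots,a_{r-1}$. Now $e\in\acl(Mb)$ for a single $b\in K$, and $b$ forks with $e$ over $M$. If $b$ were not $j$-algebraic over $M$, then Proposition \ref{prop:rank} and the Lascar inequality would give
\[ \omega=U(b/M)\leq U(b/Me)\oplus U(e/M)<\omega. \]
Thus $e\in\acl(M,C,\z,\jj)$ for some $(\z,\jj)\in E^n$ tight over $M$. Choose $M$, $e$ and $(\z,\jj)$ with $n$ as small as possible. Note that $n\geq1$.

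We claim that $e\in\acl(Mj_i)$ for every $i$. Otherwise we could absorb $j_i$, and then Lemma \ref{lem:tight}(ii) and \eqref{eq:old} would give a smaller value of $n$.

By the claim and the minimality of $n$, no point $(\z_I,\jj_I)$ with $0<|I|<n$ is tight. So the locus $V$ of $(\z,\jj)$ over $M(C)^{\alg}$ satisfies the first condition of Definition \ref{def:simple}. The claim also shows that $j_i\notin M(C)^{\alg}$, and the $j_i$ are modularly independent. This gives the second condition. The third follows from Theorem \ref{thm:AS}. Hence $V$ is simple.

Finally, $V$ is defined over a finite tuple from $M(C)^{\alg}$, which we can absorb. By the minimality of $n$, the point $(\z,\jj)\in V$ stays new. So $\jj$ realises $p_V$ and $e\in\acl(M\jj)$, and $q$ is non-orthogonal to $p_V$. \qed

\subsection{Strong minimality}

Let $V$ be simple, and suppose first that it has no M\"obius relation. Let $V^\circ\subseteq V$ be a dense open subset such that, for $0<|I|<n$, every fibre of $\pr_I|_V$ which meets $V^\circ$ has dimension $n-\dim\pr_IV$. Define
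\[ X_V:=\{\jj:\exists\z\ \big((\z,\jj)\in V^\circ\cap E^n\ \wedge\ z_k\notin\PGL_2(C)z_i\text{ for }i\neq k\big)\}. \]
This set is definable in $\K$. We call such a $\z$ a \emph{witness} for $\jj$. For $V=\{s\}\times K$ and $V^\circ=V$ we get $X_V=J_s$.

\begin{proposition}\label{prop:XV}
Let $V$ and $V^\circ$ be defined over $M$. If $\z$ is a witness for $\jj\in X_V$, then either $\jj\subseteq M$ or $(\z,\jj)$ is new over $M$. The set $X_V$ is strongly minimal, with generic type $p_V$.
\end{proposition}

\begin{proof}
The $z_i$ lie in distinct $\PGL_2(C)$-orbits, so the $j_i$ are pairwise modularly independent. Let $I:=\{i:j_i\in M\}$. If $0<|I|<n$, then \eqref{eq:old} and the choice of $V^\circ$ give
\[ \td(\z,\jj/M(C))\leq n-\dim\pr_IV<|I^c|, \]
contrary to Lemma \ref{lem:relAS}. This proves the first assertion. Conversely, a new point of $V\cap E^n$ is generic in $V$ over $M(C)$, so it satisfies the conditions defining $X_V$. Hence, over every such $M$, the only non-algebraic type in $X_V$ is $p_V$.
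\end{proof}

Now suppose that $V$ has a M\"obius relation. After permuting the indices and applying a constant M\"obius transformation to one coordinate, we may assume that $x_1=x_2$ on $V$.

If $y_1$ and $y_2$ are algebraically dependent on $V$, then $\dim\pr_{\{1,2\}}V\leq2$. This forces $n=2$ and $V=\{x_1=x_2\}\times W$, with $W$ as in Theorem \ref{thm:sm}(b). Conversely, every such variety is simple. Let $W$ be defined over $M$. A point of $Y_W$ outside $M^2$ is generic in $W$ over $M$, so its coordinates lie outside $M$ and are modularly independent. Hence $Y_W$ is strongly minimal with generic type $p_V$. The remaining case is different.

\begin{proposition}\label{prop:MR}
If $x_1=x_2$ on $V$ and $y_1,y_2$ are algebraically independent on $V$, then $p_V$ has Morley rank greater than $1$, both in $\K$ and in $\cK$.
\end{proposition}

\begin{proof}
For $N\geq1$ choose $x,y,v$ with $E(x,y)$ and $\Phi_N(y,v)=0$. Let $T_N\subseteq\mathbb A^6$ be the locus of $(y,y',y'',v,v',v'')$ over $\Q^{\alg}$, the derivatives being taken with respect to $x$. Let $\mathfrak p_N$ be its ideal.

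The union of the $T_N$ is Zariski dense. Otherwise a non-zero polynomial $P$ over $\Q^{\alg}$ vanishes on all of them. Since $\Phi_k(y,v)\neq0$ for $k\neq N$, saturation then gives $x,y,v$ with $E(x,y)$ and $E(x,v)$, such that $y$ and $v$ are modularly independent and $P(y,y',y'',v,v',v'')=0$. This contradicts Theorem \ref{thm:AS}.

Let $V$ be defined over $M$, let $\varphi$ be a formula of $p_V$ over $M$, and let $(\z,\jj)\in V\cap E^n$ be new. Let $R$ be a localisation of $M[\z,\jj,\jj',\jj'']$ at one non-zero element. By Proposition \ref{prop:key} we may choose it to be closed under $D$, with each $j_i(j_i-1728)j_i'$ invertible. By quantifier elimination we may also arrange that every differential $M$-homomorphism $R\to K$ sends $\jj$ to a solution of $\varphi$.

The tuple $\bar w:=(j_1,j_1',j_1'',j_2,j_2',j_2'')$ is algebraically independent over $M$, by the hypothesis and Lemma \ref{lem:relAS}. So it defines a dominant map $\Spec R\to\mathbb A^6_M$. Its image contains a dense open set, and hence the generic point of some $T_N$.

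Let $\xi$ be the rational vector field on $\mathbb A^6$ which acts on each triple of coordinates by $(Y_0,Y_1,Y_2)\mapsto(Y_1,Y_2,h(Y_0,Y_1,Y_2))$. It is tangent to $T_N$ by construction. Because $z_1=z_2$, we have $D(P(\bar w))=Dz_1\cdot(\xi P)(\bar w)$ for every $P$ over $\Q^{\alg}$. So $\mathfrak p_N$ generates a differential ideal of $R$. One of its minimal primes $\mathfrak q$ lies over the generic point of $T_N$, and in characteristic $0$ such a minimal prime is differential.

Embed $R/\mathfrak q$ in $\cK$ over $M$, and let $\bar v$ be the image of $\jj$. Then $\bar v$ satisfies $\varphi$, with $v_1\notin M$ and $\Phi_N(v_1,v_2)=0$. So $\varphi$ belongs to a non-algebraic type over $M$ other than $p_V$. Thus no formula of $p_V$ is strongly minimal.
\end{proof}

\subsection{$\aleph_0$-categoricity}

\begin{lemma}\label{lem:fintd}
Let $L_0$ be a finitely generated differential field and $P$ a non-zero differential polynomial in one variable over $L_0$. The zeros of $P$ in $L_0^{\alg}$ lie in a field of finite transcendence degree over $\Q$.
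\end{lemma}

\begin{proof}
Let $\bar a$ generate $L_0$, and put $F_r:=\Q(\bar a,D\bar a,\ldots,D^r\bar a)^{\alg}$. If $(D^ra_i)_{i\in I}$ is a transcendence basis of $F_r$ over $F_{r-1}$, then $F_{r+1}$ is algebraic over $F_r$ and $(D^{r+1}a_i)_{i\in I}$. So $\td(F_r/F_{r-1})$ is non-increasing. Choose $r_0$ such that it is constant for $r\geq r_0$ and $F_{r_0}$ contains the coefficients of $P$.

Let $y\in F_r\setminus F_{r-1}$ with $r>r_0$. Then $Dy=b+\sum_{i\in I}b_iD^{r+1}a_i$ with $b,b_i\in F_r$ and some $b_i\neq0$. These $D^{r+1}a_i$ are algebraically independent over $F_r$, so $Dy\in F_{r+1}\setminus F_r$. By induction the derivatives of $y$ are algebraically independent over $F_{r_0}$, and $P(y)\neq0$. Hence all the zeros lie in $F_{r_0}$.
\end{proof}

\begin{proposition}\label{prop:cat}
If $V$ is simple, has no M\"obius relation and is not of the form $\{s\}\times K$, then $X_V$ is $\aleph_0$-categorical in $\cK$, and therefore in $\K$.
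\end{proposition}

\begin{proof}
Suppose that $X_V$ has distinct points $\jj^1,\jj^2,\ldots$ algebraic over a finitely generated differential field $L_0$. Let $\z^k$ be witnesses for them. We may assume that $V$ and $V^\circ$ are defined over $L_0$.

Any infinite subsequence of the $(\z^k,\jj^k)$ is Zariski dense in $V$. Indeed, let $Z\subsetneq V$ be closed, and let $M\supseteq L_0$ be such that $Z$ is defined over $M$. By Proposition \ref{prop:XV}, the points $\jj\in X_V$ having a witness with $(\z,\jj)\in Z$ lie in $M^n$. They form a small definable set, which must be finite.

Since $X_V$ is strongly minimal in $\cK$, each coordinate on it satisfies a non-trivial differential equation over $L_0$. By Lemma \ref{lem:fintd} there is a field $L$ of finite transcendence degree over $\Q$ which contains all the $\jj^k$, the tuple $\z^1$ and a field of definition of $V$.

Passing to a subsequence, we find a set of indices $I$ with two properties. For $i\notin I$ the Hecke class of $j_i^k$ does not depend on $k$. For $i\in I$ these classes are pairwise distinct. The coordinates of a single $\jj^k$ are modularly independent. So after passing to a further subsequence, all the $j_i^k$ with $i\in I$ and $k\geq1$ are pairwise modularly independent. For $i\notin I$ all the $z_i^k$ lie in one $\PGL_2(C)$-orbit, and after adjoining finitely many elements to $L$ we have $z_i^k\in L(C)$.

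Assume that $I\neq\emptyset$. Suppose that $\z_I^k$ is algebraically dependent over $L(C)$ for $r\geq 1$ values of $k$. Theorem \ref{thm:AS}, applied to the corresponding $r|I|$ points of $E$, gives
\[ r|I|+1\leq\td(L/\Q)+r(|I|-1). \]
So $r$ is bounded. For all large $k$, therefore, $\z_I^k$ is algebraically independent over $L(C)$, which contains the other coordinates of $(\z^k,\jj^k)$. Fix $i\in I$. Then $V$ contains the line through $(\z^k,\jj^k)$ in the direction of $x_i$. By Zariski density $V$ is a union of such lines. If $n=1$, this means that $y_1$ takes a single value on $V$. If $n>1$, it gives $\dim\pr_{\{i\}^c}V\leq n-1$. Both contradict simplicity.

So $I=\emptyset$. Choose $M\supseteq L_0\cup L$. The set of points of $X_V$ having a witness in the fixed $\PGL_2(C)^n$-orbit of the $\z^k$ is definable and infinite. So it contains a point $\jj$ outside $M^n$, with a witness $\z\subseteq M(C)$. By Proposition \ref{prop:XV}, $(\z,\jj)$ is generic in $V$ over $M(C)$. Hence $V=\{\bar s\}\times K^n$. Simplicity forces $n=1$, which is the excluded case.
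\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sm}]
We have shown that the sets in the list are strongly minimal, and that every other $p_V$ has Morley rank greater than $1$. A strongly minimal set orthogonal to $C$ is non-orthogonal to some $p_V$ by Theorem \ref{thm:types}. Interalgebraic tuples have the same Morley rank, so this $p_V$ is represented in the list.

The sets in (c) are $\aleph_0$-categorical by Proposition \ref{prop:cat}. The set $J_s$ is not, because it contains the infinite Hecke class of each of its points \cite{FS}.

It remains to consider $Y_W$. Embed a finitely generated field of definition $k$ of $W$ in $\mathbb C$. An open piece of $W(\mathbb C)$ has the form $\{(j(\tau),j(f(\tau)))\}$, with $f$ holomorphic on a disc in the upper half-plane. Given $\tau_0$ in that disc, choose $g\in\GL_2^+(\mathbb R)$ with $g\tau_0=f(\tau_0)$ such that $g\tau\not\equiv f(\tau)$. By Rouch\'e's theorem, $\gamma\tau=f(\tau)$ has a solution close to $\tau_0$ for every $\gamma\in\GL_2^+(\Q)$ close enough to $g$.

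So $W$ has infinitely many points with Hecke equivalent coordinates. They are defined over $k^{\alg}$, as $W$ is not a modular curve, and we regard them as points of $K^2$. Only finitely many lie in $C^2$, because $W$ is not defined over $C$. The others have both coordinates non-constant and belong to $Y_W$. Hence $Y_W$ is not $\aleph_0$-categorical.
\end{proof}

\subsection{Some remarks}

Let $t\in K$ satisfy $Dt=1$. We give one example of each new kind of behaviour.

The equation $j^{\circ n}(z)+z=t$, where $j^{\circ n}$ is the $n$-th iterate of $j$, corresponds to the variety
\[ x_2=y_1,\quad\ldots,\quad x_n=y_{n-1},\quad x_1=t-y_n. \]
It is simple and has no M\"obius relation. So for every $n$ it gives a strongly minimal set of order $3n$ in $\DCF_0$ which is trivial and $\aleph_0$-categorical. These sets are pairwise orthogonal.

For the line $W$ given by $y_2=y_1+t$, the set $Y_W$ is defined by the third order equation
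\[ \chi(y)=\chi(y+t). \]
It is strongly minimal and trivial in $\DCF_0$, and it is orthogonal to every $J_s$. It has infinitely many solutions algebraic over $\Q(t)$, given by the roots of the polynomials $\Phi_N(y,y+t)$.

The variety $x_1=x_2=y_1+y_2+t$ is simple and satisfies the hypotheses of Proposition \ref{prop:MR}. Its type has Lascar rank $1$ and Morley rank at least $2$. Thus the two ranks differ in $\K$.

\begin{thebibliography}{BCFN21}

\bibitem[Asl21]{A21} V. Aslanyan, \emph{Ax-Schanuel and strong minimality for the $j$-function}, Ann. Pure Appl. Logic 172 (2021).

\bibitem[Asl22]{A22} V. Aslanyan, \emph{Adequate predimension inequalities in differential fields}, Ann. Pure Appl. Logic 173 (2022).

\bibitem[Asl26]{A26} V. Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409.

\bibitem[AEK21]{AEK} V. Aslanyan, S. Eterovi\'c and J. Kirby, \emph{Differential existential closedness for the $j$-function}, Proc. Amer. Math. Soc. 149 (2021).

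\bibitem[BK18]{BK} M. Bays and J. Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018).

\bibitem[BCFN21]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, \emph{A differential approach to Ax-Schanuel, I}, arXiv:2102.03384.

\bibitem[CFN20]{CFN} G. Casale, J. Freitag and J. Nagloo, \emph{Ax-Lindemann-Weierstrass with derivatives and the genus $0$ Fuchsian groups}, Ann. of Math. 192 (2020).

\bibitem[FS18]{FS} J. Freitag and T. Scanlon, \emph{Strong minimality and the $j$-function}, J. Eur. Math. Soc. 20 (2018).

\bibitem[Hru93]{H} E. Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993).

\bibitem[HS99]{HS} E. Hrushovski and T. Scanlon, \emph{Lascar and Morley ranks differ in differentially closed fields}, J. Symbolic Logic 64 (1999).

\bibitem[Kir09]{Kir} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. 15 (2009).

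\bibitem[PT16]{PT} J. Pila and J. Tsimerman, \emph{Ax-Schanuel for the $j$-function}, Duke Math. J. 165 (2016).

\bibitem[Pil96]{Pil} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem[Rad42]{R} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942).

\bibitem[Zil05]{Z} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005).

\end{thebibliography}

\end{document}
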